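\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\lda}{\lambda}
\newcommand{\va}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ud}{\,\mathrm{d}}

\title{\textbf{Isolated singularities of fractional semi-linear elliptic equations without blow up analysis}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Caffarelli, Jin, Sire and Xiong on the blow up rate and the asymptotic radial symmetry of nonnegative solutions of $(-\Delta)^\sigma u=u^{\frac{n+2\sigma}{n-2\sigma}}$ near an isolated singularity. It consists of one application of moving spheres and one first order differential inequality. No blow up limit is taken, and no Liouville theorem is used.
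\end{abstract}

\section{Introduction}

This paper concerns nonnegative solutions of the conformally invariant equation
\[
(-\Delta)^\sigma u=u^{\frac{n+2\sigma}{n-2\sigma}}
\]
in a punctured ball of $\R^n$, where $n\ge2$ and $\sigma\in(0,1)$. Throughout,
\[
a=\frac{n-2\sigma}{2},\qquad p=\frac{n+2\sigma}{n-2\sigma},\qquad\mbox{so that}\quad a(p-1)=2\sigma,\quad a(p+1)=n.
\]
Balls in $\R^n$ are written $B_R(x)$, with $B_R=B_R(0)$. Points of $\R^{n+1}$ are written $X=(x,t)$, and $\B_R=\{|X|<R\}$, $\B_R^+=\B_R\cap\{t>0\}$. Up to a constant factor, the extension of Caffarelli and Silvestre \cite{CS} turns the equation into
\begin{equation}\label{eq:ext}
\begin{cases}
\mathrm{div}(t^{1-2\sigma}\nabla U)=0&\mbox{in }\B_2^+,\\
-\lim_{t\to0^+}t^{1-2\sigma}\pa_tU(x,t)=U(x,0)^p&\mbox{for }x\in B_2\setminus\{0\}.
\end{cases}
\end{equation}
As in \cite{CJSX}, a solution means a weak solution which belongs to $W^{1,2}(t^{1-2\sigma},\B_2^+\setminus\overline{\B_s^+})$ for every $s>0$. Its trace is denoted by $u=U(\cdot,0)$.

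Our purpose is to give a simpler proof of the main result of Caffarelli, Jin, Sire and Xiong \cite[Theorems 1.1 and 1.2]{CJSX}. Its first part is the blow up rate.

\begin{thm}\label{thm:a}
Let $U\ge0$ solve \eqref{eq:ext}. If $u$ has no continuous extension to the origin, then there are constants $c_1,c_2>0$ with
\[
c_1|x|^{-\frac{n-2\sigma}{2}}\le u(x)\le c_2|x|^{-\frac{n-2\sigma}{2}}\quad\mbox{for }0<|x|\le1.
\]
\end{thm}

The second part is the asymptotic symmetry.

\begin{thm}\label{thm:b}
Let $U\ge0$ solve \eqref{eq:ext}, and let $\bar u(r)$ be the mean of $u$ over $\pa B_r$. Then
\[
u(x)=\bar u(|x|)(1+O(|x|))\quad\mbox{as }x\to0.
\]
\end{thm}

The case $\sigma=1$ goes back to Caffarelli, Gidas and Spruck \cite{CGS}. In \cite{CJSX}, the upper bound comes from a blow up argument, the classification of entire solutions, and the moving sphere method of Li and Zhu \cite{LZ}. The spheres are moved again to prove the symmetry. The lower bound takes a second blow up, a B\^ocher theorem, a Pohozaev identity for $U$, and a barrier construction. Jin and Xiong \cite{JX} gave another proof, valid for $0<\sigma<n/2$, which starts from the local integral equation
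\begin{equation}\label{eq:int}
u(x)=\int_{B_2}\frac{u(z)^p}{|x-z|^{2a}}\ud z+h(x),\quad x\in B_2\setminus\{0\},
\end{equation}
where
\begin{equation}\label{eq:hyp}
0<u\in C(B_2\setminus\{0\})\cap L^p(B_2),\qquad 0<h\in C^1(B_2).
\end{equation}
Their upper bound also rests on blow up and classification, and for non-integer $\sigma$ their lower bound goes through an extension problem. The recent classifications of singular solutions in \cite{JLiaoX,ADKRWY} take the estimates of \cite{CJSX,JX} as input.

We work with \eqref{eq:int} too, and the proof is shortened by two observations.

The first is that moving spheres produce the very estimate needed to keep them moving. If the comparison between $u$ and its Kelvin transform holds for all balls of radius at most $\lda/2$ in $B_\lda(x)$, then $u\le C\lda^{-a}$ near $x$. To treat $B_\lda(x)$ itself, one only needs $\lda^{2a}u$ to be small near $x$. Hence there is no smallest radius at which the comparison fails. The upper bound, a Harnack inequality and Theorem \ref{thm:b} are then read off from the comparison.

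The second concerns the function
\[
\phi(r)=r^a\Big(1+\int_{B_2}\max(r,|z|)^{-2a}u(z)^p\ud z\Big),
\]
which is comparable to $r^a\bar u(r)$. If the lower bound fails, the Pohozaev identity for \eqref{eq:int} gives $(r\phi')^2\ge a^2\phi^2(1-C\phi^{p-1})$. Integrating this inequality shows that $u$ is bounded.

After the reduction to \eqref{eq:int}, only calculus and the basic convergence theorems are used. That part of the proof applies to every solution of \eqref{eq:int}--\eqref{eq:hyp} with $n\ge2$ and $0<\sigma<n/2$. In particular, the additional hypothesis $(-\Delta)^\sigma h=0$, under which the lower bound is proved in \cite[Theorem 1.3]{JX}, is not needed.

Several ingredients are borrowed. Moving planes and spheres for integral equations are due to Chen, Li and Ou \cite{CLO} and Y.Y. Li \cite{Li04}, and the use of sets of small measure follows Berestycki and Nirenberg \cite{BN}. A. Li and Y.Y. Li \cite{LL} derived gradient bounds from Kelvin comparisons, and proved a Harnack inequality for second order equations by moving spheres without a Liouville theorem. Their work is the closest precedent we know for the first observation. Comparing two points of a sphere by a single inversion, as in Section \ref{sec:sym}, is an idea from \cite{JQSX}. For global radial solutions, our Pohozaev quantity is the energy in \cite[(2.6)]{ADKRWY}; that paper also isolates the leading term of the radial kernel, which is the kernel in $\phi$. A related localized identity appears in \cite{MW}. Finally, Feng and Yang \cite[Section 2.4]{FY} pass from zero energy to removability through a first order inequality, for global radial solutions of a second order Hartree equation. In our setting the solution is local and not radial, and the energy contains no derivative; the term $(r\phi')^2$ comes from the algebraic identity \eqref{eq:alg} below.

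Section \ref{sec:pre} recalls some linear theory and reduces \eqref{eq:ext} to \eqref{eq:int}. The two bounds of Theorem \ref{thm:a} are proved in Sections \ref{sec:up} and \ref{sec:low}, and Theorem \ref{thm:b} in Section \ref{sec:sym}.

\section{Preliminaries}\label{sec:pre}

Let $L=\mathrm{div}(|t|^{1-2\sigma}\nabla\,\cdot\,)$ in $\R^{n+1}$. We quote three standard facts, which are used in this section only.

\begin{itemize}
\item[(A)] (\cite{FKS}; see also \cite{HKM}.) The Dirichlet problem for $L$ in a ball is solvable for data in $W^{1,2}(|t|^{1-2\sigma})$. Continuous weak supersolutions obey the weak and the strong minimum principle. Nonnegative solutions obey the scale invariant Harnack inequality. An interior H\"older norm of any solution is controlled by its weighted $L^2$ norm.

\item[(B)] (\cite{CS}.) We have $L|X|^{-2a}=0$ for $X\ne0$. There is $c_0=c_0(n,\sigma)>0$ such that, for $g$ bounded with compact support in $\R^n$, the potential
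\[
Pg(X)=c_0\int_{\R^n}|X-(z,0)|^{-2a}g(z)\ud z
\]
is continuous on $\R^{n+1}$ and is a weak solution of $L(Pg)=0$ in $\{t>0\}$ with $-\lim_{t\to0^+}t^{1-2\sigma}\pa_tPg=g$.

\item[(C)] (\cite[Section 2]{JLX}.) A nonnegative solution of \eqref{eq:ext} is continuous up to $\{t=0\}$ away from the origin.
\end{itemize}

The minimum principle extends to punctured balls. Namely, if $V$ is a continuous supersolution in $\B_R\setminus\{0\}$, with finite energy away from $0$, and $k$ is a constant, then
\begin{equation}\label{eq:mp}
V\ge k\mbox{ on }\pa\B_R\quad\mbox{and}\quad\liminf_{X\to0}|X|^{2a}V(X)\ge0\quad\Longrightarrow\quad V\ge k\mbox{ in }\B_R\setminus\{0\}.
\end{equation}
To see this, apply (A) to $V+\delta|X|^{-2a}$ outside a small ball and let $\delta\to0$.

\begin{prop}\label{prop:rep}
Let $U\ge0$ solve \eqref{eq:ext}, with $U\not\equiv0$. Then $u>0$ in $B_2\setminus\{0\}$, and there are $\gamma,\tau>0$ such that $\gamma u(\tau\,\cdot)$ satisfies \eqref{eq:int}--\eqref{eq:hyp} for some $h$.
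\end{prop}

\begin{proof}
Extend $U$ evenly in $t$. It is a supersolution in $\B_2\setminus\{0\}$, hence positive there. Let $m=\min_{\pa\B_1}U>0$. For $0\le s<\rho\le1/4$ put
\[
f_{s,\rho}=u^p\chi_{\{s<|z|<\rho\}},\qquad \mu_{s,\rho}=c_0\int f_{s,\rho}.
\]
If $s>0$, then $U-Pf_{s,\rho}$ is a supersolution in $\B_1\setminus\{0\}$ which is bounded below. By \eqref{eq:mp},
\begin{equation}\label{eq:sub}
U-Pf_{s,\rho}\ge m-(4/3)^{2a}\mu_{s,\rho}\quad\mbox{in }\B_1\setminus\{0\}.
\end{equation}
At a fixed point $X_0$ with $|X_0|=1/4$ we have $Pf_{s,\rho}(X_0)\ge2^{2a}\mu_{s,\rho}$. Thus $(2^{2a}-(4/3)^{2a})\mu_{s,\rho}\le U(X_0)$, and so $u\in L^p(B_{1/4})$. Fix $\rho$ with $(4/3)^{2a}\mu_{0,\rho}\le m/2$ and let $s\to0$ in \eqref{eq:sub}. The function $V=U-Pf_{0,\rho}$ satisfies
\[
m/2\le V\le U,\qquad LV=0\quad\mbox{in }\B_\rho\setminus\{0\},
\]
the equation holding because $V$ is even and the Neumann data cancel. By the Harnack inequality on annuli, and since $n<2ap$,
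\[
\max_{|X|=r}V\le C\min_{r\le|x|\le2r}u\le Cr^{-n/p}\|u\|_{L^p(B_{1/4})}=o(r^{-2a})\quad\mbox{as }r\to0.
\]
Let $\tilde V$ solve $L\tilde V=0$ in $\B_{\rho/2}$ with the boundary values of $V$. Applying \eqref{eq:mp} to $\pm(V-\tilde V)$ gives $V=\tilde V$, so $V$ extends to a solution in $\B_\rho$. Its difference quotients in $x$ are solutions, locally bounded in the weighted $L^2$ norm, so $\nabla_xV$ is continuous by (A). We have shown that
\[
u(x)=c_0\int_{B_\rho}\frac{u(z)^p}{|x-z|^{2a}}\ud z+V(x,0)\quad\mbox{in }B_\rho\setminus\{0\},\qquad 0<V(\cdot,0)\in C^1(B_\rho).
\]
Take $\tau=\rho/2$ and $\gamma=c_0^{1/(p-1)}\tau^a$.
\end{proof}

Both theorems are trivial if $U\equiv0$. Otherwise $u$ is positive and continuous away from $0$, so they only need to be proved near $0$, where they are unaffected by the rescaling. \emph{From now on $u$ is a solution of \eqref{eq:int}--\eqref{eq:hyp}.} We write the equation as
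\[
u=If+h,\qquad\mbox{where}\quad f=u^p\chi_{B_2},\quad Ig(y)=\int_{\R^n}|y-z|^{-2a}g(z)\ud z.
\]
Unless stated otherwise, the positive constants $c,C$ may depend on $n,\sigma,u$ and $h$.

The inversion in $\pa B_\lda(x)$ and the Kelvin transform of a function $v$ are
\[
y^{x,\lda}=x+\frac{\lda^2(y-x)}{|y-x|^2},\qquad v_{x,\lda}(y)=\Big(\frac{\lda}{|y-x|}\Big)^{2a}v(y^{x,\lda}).
\]
For a unit vector $e$ and $0<s<s'$ with $ss'=\lda^2$, the definition gives
\begin{equation}\label{eq:two}
v_{x,\lda}(x+s'e)<v(x+s'e)\quad\Longleftrightarrow\quad s^av(x+se)<(s')^av(x+s'e).
\end{equation}
We also need the usual reflection formula (see \cite{Li04}). Let $g\ge0$, $|y-x|>\lda$, and let $Ig$ be finite at $y$ and $y^{x,\lda}$. Then
\begin{equation}\label{eq:refl}
Ig(y)-(Ig)_{x,\lda}(y)=\int_{|z-x|>\lda}G(y,z)\Big[g(z)-\Big(\frac{\lda}{|z-x|}\Big)^{2ap}g(z^{x,\lda})\Big]\ud z,
\end{equation}
where
\[
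G(y,z)=|y-z|^{-2a}-\Big(|y-z|^2+\lda^{-2}(|y-x|^2-\lda^2)(|z-x|^2-\lda^2)\Big)^{-a}.
\]
Indeed, the left side equals $\int_{\R^n}G(y,z)g(z)\ud z$, and one inverts the part over $B_\lda(x)$ using $G(y,z^{x,\lda})=-(|z-x|/\lda)^{2a}G(y,z)$. Note that $0<G(y,z)\le|y-z|^{-2a}$ in \eqref{eq:refl}.

\section{Upper bound near the singularity}\label{sec:up}

We first collect the error terms of the moving sphere argument in one fixed function. Let $g(z)=|z|^{-2ap}\chi_{\{|z|\ge1\}}$. Since $Ig$ is bounded and smooth in $B_1$, we can fix $\kappa>0$ such that
\[
H=h-\kappa^pIg\in C^1(B_1)\quad\mbox{satisfies}\quad0<\inf_{B_1}H\le\sup_{B_1}H<\infty.
\]
Choose $\rho\in(0,1/16)$ with $\rho|\nabla H|<aH$ in $B_{2\rho}$, and then $\va\in(0,\rho)$ with $(\va/\rho)^{2a}\sup_{B_1}H<\inf_{B_1}H$. As in \cite[Lemma 3.1]{JX}, it follows that
\begin{equation}\label{eq:H}
H_{x,\lda}<H\quad\mbox{in }B_1\setminus\overline{B_\lda(x)},\quad\mbox{whenever }B_\lda(x)\subset B_\va.
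\end{equation}
For $|y-x|>\rho$ this is immediate from the choice of $\va$. For $|y-x|\le\rho$ it follows from \eqref{eq:two}, because $s^aH(x+se)$ has positive derivative for $0<s\le\rho$.

Call a ball $B_\lda(x)$ \emph{admissible} if its closure lies in $B_\va\setminus\{0\}$. For such a ball let
\[
\Omega_{x,\lda}=B_1\setminus\big(\overline{B_\lda(x)}\cup\{0\}\big),\qquad\Sigma_{x,\lda}=\{y\in\Omega_{x,\lda}:u_{x,\lda}(y)\ge u(y)\}.
\]
The ball is \emph{good} if $\Sigma_{x,\lda}$ is empty, and \emph{bad} otherwise.

\begin{prop}\label{prop:good}
If $\va$ is small enough, then every admissible ball is good.
\end{prop}

The proof combines two lemmas. The first says that good balls give estimates.

\begin{lem}\label{lem:est}
Let $B_R(x)$ be admissible, and suppose that every ball of radius at most $R/2$ contained in it is good. Then for $y,y'\in B_{R/8}(x)$,
\[
u(y)\le\Big(1+\frac{4|y-y'|}{R}\Big)^au(y')\qquad\mbox{and}\qquad u(y)\le C_0R^{-a},
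\]
where $C_0$ depends only on $n$ and $\sigma$.
\end{lem}

\begin{proof}
Write $y'=y+de$ with $|e|=1$ and $0<d<R/4$. Put $s=R/4$, $s'=s+d$ and $z=y-se$. The ball $B_{\sqrt{ss'}}(z)$ has radius less than $R/2$ and lies in $B_R(x)$, so it is good. The first inequality now follows from \eqref{eq:two}. In particular $u\ge2^{-a}u(y)$ throughout $B_{R/8}(x)$, whence
\[
u(y)\ge\int_{B_{R/8}(x)}|y-z|^{-2a}u(z)^p\ud z\ge c(n,\sigma)R^{2\sigma}u(y)^p.
\]
This is the second inequality, as $2\sigma=a(p-1)$.
\end{proof}

The second lemma is a maximum principle, valid under a much weaker bound on $u$.

\begin{lem}\label{lem:mp}
Let $B_\lda(x)$ be admissible and suppose that
\begin{equation}\label{eq:small}
(2\lda)^{2a}\sup_{B_{\lda/8}(x)}u\le\kappa.
\end{equation}
\begin{itemize}
\item[(i)] If $u_{x,\lda}\le u$ in $\Omega_{x,\lda}$, then the ball is good.
\item[(ii)] If the ball is bad and $u\le S$ in it, then $S^{p-1}|\Sigma_{x,\lda}|^{2\sigma/n}\ge c(n,\sigma)>0$.
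\end{itemize}
\end{lem}

\begin{proof}
If $|z|\ge1$, then $|z-x|>|z|/2$ and $|z^{x,\lda}-x|<2\lda^2<\lda/8$. So \eqref{eq:small} gives $u_{x,\lda}^p\le\kappa^pg$ outside $B_1$. Apply \eqref{eq:refl} first to $f$, and then to $g$, which vanishes in $B_1$. For $y\in\Omega_{x,\lda}$ we get
\begin{align*}
(u-u_{x,\lda})(y)&\ge\int_{\Omega_{x,\lda}}G(y,z)(u^p-u_{x,\lda}^p)\ud z-\kappa^p\int_{|z|\ge1}G(y,z)g\ud z+(h-h_{x,\lda})(y)\\
&=\int_{\Omega_{x,\lda}}G(y,z)(u^p-u_{x,\lda}^p)\ud z+(H-H_{x,\lda})(y).
\end{align*}
By \eqref{eq:H},
\begin{equation}\label{eq:key}
(u_{x,\lda}-u)(y)<\int_{\Omega_{x,\lda}}G(y,z)(u_{x,\lda}^p-u^p)\ud z\quad\mbox{for }y\in\Omega_{x,\lda}.
\end{equation}
The strict inequality proves (i).

For (ii), let $\Sigma=\Sigma_{x,\lda}$ and $\beta=\sup_\Sigma(u_{x,\lda}-u)$. Since $u_{x,\lda}\le S$ in $\Omega_{x,\lda}$, the number $\beta$ is finite. For $y\in\Sigma$, \eqref{eq:key} gives
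\[
0\le(u_{x,\lda}-u)(y)<pS^{p-1}\beta\int_\Sigma|y-z|^{2\sigma-n}\ud z\le C(n,\sigma)S^{p-1}|\Sigma|^{2\sigma/n}\beta.
\]
Hence $\beta>0$. Take the supremum over $y\in\Sigma$ and divide by $\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:good}]
Decrease $\va$ so that $C_0(4\va)^a\le\kappa$. Suppose that some admissible ball $K$ is bad, and let $S=\sup_Ku<\infty$. Let $\lda_*$ be the infimum of the radii of all bad balls contained in $K$. Choose bad balls $B_{\lda_j}(x_j)\subset K$ with $\lda_j\to\lda_*$ and $x_j\to x_*$, and put $\Sigma_j=\Sigma_{x_j,\lda_j}$. We show that these balls satisfy \eqref{eq:small} for large $j$ and that $|\Sigma_j|\to0$. This contradicts Lemma \ref{lem:mp}(ii).

\emph{Case 1: $\lda_*=0$.} Condition \eqref{eq:small} holds for large $j$ because $u\le S$ in $K$. If $y\in\Sigma_j$, then
\[
0<\inf_{B_1}h\le u(y)\le u_{x_j,\lda_j}(y)\le\Big(\frac{\lda_j}{|y-x_j|}\Big)^{2a}S.
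\]
So $\Sigma_j\subset B_{C\lda_j}(x_j)$ and $|\Sigma_j|\to0$.

\emph{Case 2: $\lda_*>0$.} Lemma \ref{lem:est} applies to every ball $B_\lda(x)\subset K$ with $\lda<2\lda_*$, and gives
\[
(2\lda)^{2a}\sup_{B_{\lda/8}(x)}u\le C_0(4\lda)^a\le\kappa.
\]
Thus \eqref{eq:small} holds for $B_{\lda_*}(x_*)$, and for $B_{\lda_j}(x_j)$ when $j$ is large. The balls $B_\lda(x_*)$ with $\lda<\lda_*$ are good, so $u_{x_*,\lda_*}\le u$ in $\Omega_{x_*,\lda_*}$ by continuity. By Lemma \ref{lem:mp}(i) this inequality is strict. Therefore each point of $\Omega_{x_*,\lda_*}$ belongs to only finitely many $\Sigma_j$. So does each point of $B_{\lda_*}(x_*)$, since it eventually lies in $B_{\lda_j}(x_j)$. These two sets cover almost all of $B_1$, and $|\Sigma_j|\to0$ by dominated convergence.
\end{proof}

We fix this $\va$. For $0<|x|<\va/2$, Lemma \ref{lem:est} now applies with $R=|x|/2$. It shows that $u$ is locally Lipschitz in $B_{\va/2}\setminus\{0\}$, and that in this set
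\begin{equation}\label{eq:up}
u(x)\le2^aC_0|x|^{-a},\qquad|\nabla\log u(x)|\le\frac{8a}{|x|}\quad\mbox{a.e.}
\end{equation}
The first inequality, which holds at every point, is the upper bound. The second one gives the Harnack inequality
\begin{equation}\label{eq:har}
\max_{A_r}u\le C\min_{A_r}u,\qquad A_r=\{r/2\le|x|\le2r\},\quad0<r<\va/4.
\end{equation}

\section{Lower bound near the singularity}\label{sec:low}

Let $Dv(y)=y\cdot\nabla v(y)+av(y)$. Applied to the Riesz kernel, $D$ produces the antisymmetric kernel
\[
J(y,z)=D_y|y-z|^{-2a}=a\,\frac{|z|^2-|y|^2}{|y-z|^{2a+2}}.
\]
Fix $r_0<\va/4$ such that $Dh\ge ah(0)/2$ in $B_{r_0}$. For $0<r<r_0$ define
\begin{align*}
M(r)&=\int_{B_r}f,&N(r)&=1+\int_{|z|>r}|z|^{-2a}f(z)\ud z,\\
E(r)&=\frac{r}{p+1}\int_{\pa B_r}u^{p+1},&Q(r)&=\iint_{|y|<r<|z|}J(y,z)f(y)f(z)\ud y\ud z\ \ge0.
\end{align*}
The function $\phi$ of the introduction is $\phi=r^{-a}M+r^aN$. The functions $M,N$ are $C^1$, and $N'=-r^{-2a}M'$. Hence $r\phi'=a(r^aN-r^{-a}M)$, and so
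\begin{equation}\label{eq:alg}
(r\phi')^2=a^2(\phi^2-4MN).
\end{equation}
The product $MN$ will be estimated through $Q$.

\begin{lem}\label{lem:size}
For $0<r<r_0$ and $x\in A_r$,
\begin{equation}\label{eq:phi}
c\phi(r)\le r^au(x)\le C\phi(r).
\end{equation}
Moreover $\phi$ is bounded, and
\begin{equation}\label{eq:size}
E\le C\phi^{p+1},\qquad Q\le C\phi^2,\qquad MN\le C(M+Q+\phi^{2p}).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:har}, it suffices to prove \eqref{eq:phi} for $|x|=r$. We have $c\le h(x)\le C$. Also $|x-z|\le2\max(r,|z|)$ for all $z$, and $|x-z|\ge\frac12\max(r,|z|)$ for $z\notin A_r$. Finally, by \eqref{eq:har},
\[
\int_{A_r}|x-z|^{-2a}f(z)\ud z\le Cr^{2\sigma}\min_{A_r}f\le Cr^{-2a}M(r).
\]
Inserting these facts in \eqref{eq:int} proves \eqref{eq:phi}. The bound for $E$ follows, and $\phi$ is bounded by \eqref{eq:up}.

Next we compare $Q$ with
\[
MN-M=\iint_{|y|<r<|z|}|z|^{-2a}f(y)f(z)\ud y\ud z.
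\]
Where $|z|\ge2|y|$, we have $c|z|^{-2a}\le J(y,z)\le C|z|^{-2a}$. All other pairs with $|y|<r<|z|$ lie in $A_r\times A_r$. There both kernels are at most $Cr|y-z|^{-2a-1}$, and $f(y)f(z)\le Cr^{-2ap}\phi(r)^{2p}$. By scaling,
\[
\iint_{|y|<r<|z|<2r}r|y-z|^{-2a-1}\ud y\ud z=Cr^{2n-2a}=Cr^{2ap}.
\]
This integral is finite because, for fixed $w=z-y$, the point $y$ ranges over a set of measure at most $Cr^{n-1}|w|$, and $2a<n$. So these pairs contribute at most $C\phi^{2p}$ to either double integral. We conclude that
\[
MN-M\le C(Q+\phi^{2p})\qquad\mbox{and}\qquad Q\le C(MN+\phi^{2p}).
\]
Since $4MN\le\phi^2$ and $\phi$ is bounded, \eqref{eq:size} follows.
\end{proof}

The Pohozaev identity for \eqref{eq:int} reads as follows.

\begin{lem}\label{lem:poh}
For $0<s<r<r_0$,
\begin{equation}\label{eq:poh}
E(r)-E(s)=Q(r)-Q(s)+\int_{B_r\setminus B_s}f\,Dh.
\end{equation}
\end{lem}

\begin{proof}
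Let $\omega=\{s\le|y|\le r\}$. The functions $u$, $f$ and $If=u-h$ are Lipschitz on $\omega$. Since $a(p+1)=n$, we have $(p+1)f\,Du=\mathrm{div}(u^{p+1}y)$, and thus $\int_\omega f\,Du=E(r)-E(s)$. It remains to prove that $\int_\omega f\,D(If)=Q(r)-Q(s)$.

Let $v_\delta(y)=\int(|y-z|^2+\delta)^{-a}f(z)\ud z$. As $\delta\downarrow0$, these smooth functions increase to $If$, uniformly on $\omega$ by Dini's theorem. Integrating by parts to put the derivative on $f$, we see that $\int_\omega f\,Dv_\delta\to\int_\omega f\,D(If)$. On the other hand,
\[
\int_\omega f\,Dv_\delta=a\int_\omega\int_{\R^n}\frac{(|z|^2-|y|^2)+\delta}{(|y-z|^2+\delta)^{a+1}}f(y)f(z)\ud z\ud y.
\]
The part of the fraction with numerator $\delta$ is at most $|y-z|^{-2a}$ and tends to zero for $y\ne z$, so its contribution vanishes in the limit. The other part is antisymmetric, so it contributes nothing on $\omega\times\omega$. On $\omega\times(\R^n\setminus\omega)$ the corresponding integrand is dominated by $|J(y,z)|f(y)f(z)$, whose integral is at most $Q(r)+Q(s)<\infty$. Therefore
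\[
\int_\omega f\,D(If)=\Big(\iint_{s<|y|<r<|z|}-\iint_{|y|<s<|z|<r}\Big)J(y,z)f(y)f(z)\ud y\ud z,
\]
where $y$ and $z$ were exchanged in the second integral. Adding the region $\{|y|<s,\ |z|>r\}$ to both integrals turns them into $Q(r)$ and $Q(s)$.
\end{proof}

\begin{prop}\label{prop:rem}
If $\liminf_{x\to0}|x|^au(x)=0$, then $u$ extends continuously to the origin.
\end{prop}

\begin{proof}
By \eqref{eq:phi}, there are $s_j\to0$ with $\phi(s_j)\to0$. By \eqref{eq:size}, $E(s_j)\to0$ and $Q(s_j)\to0$. Taking $s=s_j$ in \eqref{eq:poh} and passing to the limit gives
\[
E(r)=Q(r)+\int_{B_r}f\,Dh\ge Q(r)+\frac{ah(0)}2M(r)\quad\mbox{for }0<r<r_0.
\]
By \eqref{eq:size} and the boundedness of $\phi$, there is then a constant $\Lambda>0$ with $4MN\le\Lambda\phi^{p+1}$. So \eqref{eq:alg} yields
\[
(r\phi')^2\ge a^2\phi^2(1-\Lambda\phi^{p-1}).
\]
Put $\psi=\phi^{1-p}-\Lambda$. Wherever $\psi>0$,
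\begin{equation}\label{eq:ode}
|r\psi'|\ge2\sigma\phi^{1-p}\sqrt{1-\Lambda\phi^{p-1}}\ge2\sigma\psi>0.
\end{equation}
Since $\psi(s_j)\to\infty$, there is $r_1$ with $\psi(r_1)>0$ and $\psi'(r_1)<0$. The derivative $\psi'$ has no zero in $(0,r_1)$, since at the largest one we would have $\psi>\psi(r_1)>0$, contrary to \eqref{eq:ode}. Hence $\psi'<0$ and $\psi>0$ on $(0,r_1]$, and \eqref{eq:ode} says that $(r^{2\sigma}\psi)'\le0$ there. Thus
\[
\phi(r)^{1-p}\ge\psi(r)\ge cr^{-2\sigma},\qquad\mbox{and so}\quad\phi(r)\le Cr^a\quad\mbox{for }0<r\le r_1.
\]
By \eqref{eq:phi}, $u$ is bounded near $0$. Then $f$ is integrable and bounded near $0$, so $If+h$ is continuous at $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:a}]
After the reduction in Proposition \ref{prop:rep}, the upper bound is \eqref{eq:up}. If $u$ has no continuous extension, the lower bound follows from Proposition \ref{prop:rem}.
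\end{proof}

\section{Asymptotic radial symmetry}\label{sec:sym}

\begin{proof}[Proof of Theorem \ref{thm:b}]
Let $\ell=\va/3$, and let $y\ne y'$ satisfy $|y|=|y'|=r<\ell$. Write $y=w-de$ and $y'=w+de$, where $|e|=1$, $0<d\le r$ and $w\perp e$. Put
\[
z=w-\ell e,\qquad\lda=\sqrt{(\ell-d)(\ell+d)}.
\]
Then $\lda<\ell\le|z|$ and $|z|+\lda<r+2\ell<\va$. So $B_\lda(z)$ is admissible, and it is good by Proposition \ref{prop:good}. Since $y=z+(\ell-d)e$ and $y'=z+(\ell+d)e$, \eqref{eq:two} gives
\[
u(y)\le\Big(\frac{\ell+r}{\ell-r}\Big)^au(y').
\]
This holds for every pair of points of $\pa B_r$. Averaging in either point, we obtain
\[
\Big(\frac{\ell-r}{\ell+r}\Big)^a\bar u(r)\le u(x)\le\Big(\frac{\ell+r}{\ell-r}\Big)^a\bar u(r)\quad\mbox{for }|x|=r<\ell.
\]
Both factors are $1+O(r)$, and the theorem follows.
\end{proof}

\end{document}
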